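\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{dfn}{Definition}

\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\newcommand\ip[1]{\langle #1\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\cor}{cor}

\begin{document}

\title{A short proof of the equivalence of two polynomial conjectures in additive combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lovett, and independently Green and Tao, showed that the polynomial Freiman-Ruzsa conjecture over $\F_2$ is equivalent to the polynomial inverse conjecture for the Gowers $U^3$ norm. We give a short proof of both implications which uses only linear algebra, basic Fourier identities and convexity. It needs no sumset inequalities and no reformulation of either conjecture. It includes a proof, in a few lines, of the Balog-Szemer\'edi-Gowers theorem.
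\end{abstract}

\section{Introduction}

Subspaces and quadratic polynomials can both be recognized by local conditions. This paper concerns two statements which say that an object satisfying such a condition approximately must resemble an exact one, with only a polynomial loss. The first is about subsets of $\F_2^n$, and the second is about boolean functions on $\F_2^n$.

Lovett~\cite{Lovett} and Green and Tao~\cite{GTequiv} proved that the two statements are equivalent, and our aim is a simpler proof of this fact. Both statements are now theorems, by the work of Gowers, Green, Manners and Tao~\cite{GGMT}, although we keep their traditional names. We make no use of that work. Each implication is proved by a direct reduction, and no result from additive combinatorics is assumed.

\subsection{Approximate vector spaces}

For a nonempty set $S \subseteq \F_2^n$ write $S+S=\{a+b: a,b \in S\}$. Ruzsa~\cite{Ruzsa} showed that if $|S+S| \le K|S|$ then $|\Span(S)|/|S|$ is bounded in terms of $K$. Linearly independent sets show that this bound must be exponential. Marton conjectured that it becomes polynomial once we may discard part of $S$.

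\begin{conj}[Polynomial Freiman-Ruzsa conjecture]\label{conj:pfr}
There is an absolute constant $C$ with the following property. If $K \ge 2$ and $S \subseteq \F_2^n$ is a nonempty set with $|S+S| \le K|S|$, then some $S' \subseteq S$ satisfies $|S'| \ge K^{-C}|S|$ and $|\Span(S')| \le K^{C}|S|$.
\end{conj}

\subsection{Approximate polynomials}

The derivative of $f:\F_2^n \to \F_2$ in direction $y$ is $f_y(x)=f(x+y)+f(x)$, and repeated subscripts denote repeated derivatives. By a quadratic we mean a polynomial of degree at most two.

\begin{dfn}[Gowers norm and quadratic correlation]
For $f:\F_2^n \to \F_2$ let
$$
\|f\|_{U^3}=\left(\E_{x,y_1,y_2,y_3}(-1)^{f_{y_1,y_2,y_3}(x)}\right)^{1/8},
\qquad
\cor(f)=\max_{q \text{ quadratic}} \left|\E_x(-1)^{f(x)+q(x)}\right|.
$$
\end{dfn}

The largest value of $\Pr_x[f(x)=q(x)]$ over all quadratics $q$ is thus $\frac12+\frac12\cor(f)$. Following ideas of Gowers~\cite{Gowers}, Samorodnitsky~\cite{Sam} bounded $\cor(f)$ from below in terms of $\|f\|_{U^3}$, with an exponential loss. Green and Tao~\cite{GTU3} treated groups of odd order.

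\begin{conj}[Polynomial inverse Gowers conjecture for $U^3$]\label{conj:u3}
There is an absolute constant $C$ with the following property. If $0<\epsilon \le 1/2$ and $f:\F_2^n \to \F_2$ has $\|f\|_{U^3} \ge \epsilon$, then $\cor(f) \ge \epsilon^{C}$.
\end{conj}

As usual, the conventions $K \ge 2$ and $\epsilon \le 1/2$ serve only to absorb constant factors into the exponents. We prove the following theorem.

\begin{thm}[\cite{Lovett,GTequiv}]\label{thm:main}
Conjecture~\ref{conj:pfr} holds if and only if Conjecture~\ref{conj:u3} holds.
\end{thm}

Section~\ref{sec:u3_to_pfr} deduces Conjecture~\ref{conj:pfr}. As in~\cite{Lovett,GTequiv}, we apply the inverse conjecture to a function $\ip{\phi(x),z}$. Both papers first arrange for $\phi$ to be close to a homomorphism in a strong sense. Lovett does so by quoting Ruzsa's reformulation of Conjecture~\ref{conj:pfr} (see~\cite{Green}), which he then verifies by an induction and a covering argument. Green and Tao build a Freiman-isomorphic dense model of $S$, using the Pl\"unnecke-Ruzsa bound on $|S+S+S+S|$. They also assume the inverse conjecture for all bounded functions. The algorithmic version in~\cite{ACDG} uses the same kind of model.

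We show that this preparation can be dropped. Any projection which is injective on $S$ and has a small range will do, because the cubes that make the $U^3$ norm large can be counted in $S$ itself, where only $|S+S|$ matters. Giving $\phi$ linearly independent values wherever it is undefined then keeps the function boolean.

Section~\ref{sec:pfr_to_u3} deduces Conjecture~\ref{conj:u3}. For this direction, \cite{Lovett,GTequiv} rely on the proof in~\cite{Sam}. That proof selects one frequency for each derivative, invokes the Balog-Szemer\'edi-Gowers theorem~\cite{BS,Gowers}, extracts a matrix from the resulting subspace, and corrects the matrix twice, to make it symmetric and then to clear its diagonal. Work on stabilizer testing~\cite{AD,ABD,BDH} (see also~\cite{CBADG}) treats all the Fourier coefficients of all the derivatives as one distribution on a symplectic space. There the Balog-Szemer\'edi-Gowers theorem is again quoted, and the subspace is covered by isotropic ones.

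We borrow the symplectic viewpoint, and the outline remains that of Gowers and Samorodnitsky. We work with a plain level set, so no selection is needed. We prove the Balog-Szemer\'edi-Gowers theorem from one exact counting identity, in place of the usual count of bad pairs. Finally, a single use of Cauchy-Schwarz takes the place of the two corrections, or of the covering.

\paragraph{Notation.} For $g:\F_2^n \to \R$ let $\hat g(\xi)=\E_x\, g(x)(-1)^{\ip{x,\xi}}$. We use Fourier inversion, Parseval's identity $\sum_\xi \hat g(\xi)^2=\E_x\, g(x)^2$, and the fact that the autocorrelation $y \mapsto \E_x\, g(x)g(x+y)$ has Fourier transform $\hat g^2$.

\section{From the inverse conjecture for $U^3$ to the polynomial Freiman-Ruzsa conjecture}\label{sec:u3_to_pfr}

Assume Conjecture~\ref{conj:u3} with constant $C$. Let $S \subseteq \F_2^n$ be nonempty with $|S+S| \le K|S|$, where $K \ge 2$.

Following Ruzsa (see~\cite{Green}), take a maximal subspace $H$ with $H \cap (S+S)=\{0\}$. Every coset of $H$ meets $S+S$, since a coset which did not could be adjoined to $H$. Hence the number $N=2^d$ of cosets is at most $|S+S|$. The points of $S$ lie in distinct cosets, so
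$$
|S| \le N \le K|S|.
$$
Choose coordinates in which $H=\{0\} \times \F_2^{n-d}$. Then $S=\{(x,\phi(x)): x \in D\}$ for some $D \subseteq \F_2^d$ and some $\phi:D \to \F_2^{n-d}$. For each $x \in \F_2^d \setminus D$, append a new coordinate to the range of $\phi$ and let $\phi(x)$ be the corresponding unit vector. This merely pads the points of $S$ with zeros, and it gives a map $\phi:\F_2^d \to \F_2^m$. Define
$$
F:\F_2^{d+m} \to \F_2, \qquad F(x,z)=\ip{\phi(x),z}.
$$
There are three steps.
\begin{enumerate}
\item The set $S$ contains many cubes, so $\|F\|_{U^3}$ is large.
\item A quadratic which correlates with $F$ gives an affine map which often agrees with $\phi$.
\item Few of these agreements lie outside $D$.
\end{enumerate}

\begin{lemma}\label{lem:norm}
$\|F\|_{U^3} \ge 1/K$.
\end{lemma}

\begin{proof}
Write $b_I=\sum_{i \in I} b_i$. Call $(a,b_1,\ldots,b_k)$ a {\em $k$-cube} if $a+b_I \in S$ for all $I \subseteq [k]$, and let $c_k$ be the number of $k$-cubes. A $(k+1)$-cube amounts to an ordered pair of $k$-cubes with the same directions $b_1,\ldots,b_k$, and these directions lie in $S+S$. By Cauchy-Schwarz, $c_{k+1} \ge c_k^2/(K|S|)^k$. Since $c_1=|S|^2$, we get $c_2 \ge |S|^3/K$ and $c_3 \ge |S|^4/K^4$.

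Now fix $x,y_1,y_2,y_3 \in \F_2^d$. The derivative of $F$ at $(x,z)$ in the three directions $(y_i,w_i)$ is
$$
\sum_{I \subseteq [3]} \ip{\phi(x+y_I),\,z+w_I}.
$$
This is linear in $(z,w_1,w_2,w_3)$, so $-1$ raised to this power has mean $0$ or $1$ over these variables. If $(x,y_1,y_2,y_3)$ is the projection of a $3$-cube, then $\phi(x+y_I)$ is an affine function of the indicator vector of $I$. The summand is then a quadratic on $\F_2^3$, so the sum vanishes and the mean is $1$. Distinct cubes have distinct projections, because the projection is injective on $S$. Therefore $\|F\|_{U^3}^8 \ge c_3/N^4 \ge K^{-8}$.
\end{proof}

The second step is the Parseval argument of~\cite{GTequiv}, with an average in place of pigeonholing.

\begin{lemma}\label{lem:affine}
There are a linear map $\ell:\F_2^d \to \F_2^m$ and a vector $c \in \F_2^m$ with
$$
\Pr_x[\phi(x)=\ell(x)+c] \ge \cor(F)^2.
$$
\end{lemma}

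\begin{proof}
Write a quadratic attaining $\cor(F)$ as $q_1(x)+\ip{\ell(x),z}+q_2(z)$ with $\ell$ linear, and let $g=(-1)^{q_2}$. By Cauchy-Schwarz,
$$
\cor(F)^2=\left(\E_x (-1)^{q_1(x)}\,\hat g(\phi(x)+\ell(x))\right)^2
\le \sum_c \Pr_x[\phi(x)+\ell(x)=c]\;\hat g(c)^2 .
$$
The lemma follows since $\sum_c \hat g(c)^2=1$.
\end{proof}

We now conclude. By Lemma~\ref{lem:norm} and Conjecture~\ref{conj:u3}, $\gamma=\cor(F)$ is at least $K^{-C}$. Let $S'$ be the intersection of $S$ with the graph of the map $\ell+c$ from Lemma~\ref{lem:affine}. Then
$$
|\Span(S')| \le 2N \le 2K|S|.
$$
The values of $\ell+c$ span a space of dimension at most $d+1$, whereas the values of $\phi$ outside $D$ are linearly independent. So the two maps agree on at most $d+1 \le 2\sqrt N$ points outside $D$, and $|S'| \ge \gamma^2N-2\sqrt N$. If $N \ge 9/\gamma^4$, this is at least $\gamma^2N/3$. If $N<9/\gamma^4$, replace $S'$ by a single point of $S$. In both cases
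$$
|S'| \ge \gamma^4N/9 \ge K^{-4C-4}|S| \qquad\text{and}\qquad |\Span(S')| \le K^2|S|,
$$
which proves Conjecture~\ref{conj:pfr}.

\section{From the polynomial Freiman-Ruzsa conjecture to the inverse conjecture for $U^3$}\label{sec:pfr_to_u3}

Assume Conjecture~\ref{conj:pfr} with constant $C$. Let $f:\F_2^n \to \F_2$ have $\|f\|_{U^3} \ge \epsilon$, where $0<\epsilon \le 1/2$. Put $N=2^n$ and $\delta=\frac12\|f\|_{U^3}^8$, so that $\epsilon^9 \le \delta \le 1/2$. For $u=(y,\xi)$ and $v=(z,\eta)$ in $\F_2^{2n}$ define
$$
P(u)=\left(\E_x(-1)^{f_y(x)+\ip{x,\xi}}\right)^2, \qquad Q(u)=\ip{y,\xi}, \qquad [u,v]=\ip{y,\eta}+\ip{z,\xi}.
$$
Note that $Q(u+v)=Q(u)+Q(v)+[u,v]$. For a set $X$ write $P(X)=\sum_{u \in X}P(u)$. Again there are three steps.
\begin{enumerate}
\item The set where $P \ge \delta$ contains many additive quadruples.
\item It therefore has a large subset of small doubling, to which Conjecture~\ref{conj:pfr} applies.
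\item A subspace on which $P$ is large gives a quadratic which correlates with $f$.
\end{enumerate}

We first record three known properties of $P$ (compare~\cite{Sam,AD}).

\begin{fact}\label{fact:P}
The function $P$ satisfies the following.
\begin{enumerate}[(a)]
\item $\sum_\xi P(y,\xi)=1$ for every $y$, and $\sum_u P(u)^2=2\delta N$.
\item $P(u)=0$ whenever $Q(u)=1$.
\item $P(u)=\E_w(-1)^{[u,w]}$. Here and below, $w \in \F_2^{2n}$ is chosen with probability $P(w)/N$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $T(y,z)=\E_x(-1)^{f_{y,z}(x)}$. Then $T(y,\cdot)$ is the autocorrelation of $(-1)^{f_y}$, so its Fourier transform is $P(y,\cdot)$. Part (a) follows from $T(y,0)=1$ and $\E_{y,z}T(y,z)^2=\|f\|_{U^3}^8$. For (b), the substitution $x \mapsto x+y$ preserves $f_y(x)$ and adds $Q(u)$ to $\ip{x,\xi}$. For (c), the symmetry of $T$ gives
\[
P(y,\xi)=\E_z\, T(z,y)(-1)^{\ip{z,\xi}}=\E_z \sum_\eta P(z,\eta)(-1)^{\ip{y,\eta}+\ip{z,\xi}}. \qedhere
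\]
\end{proof}

Given a set $\Gamma$, let $r(s)$ be the number of pairs $(a,b) \in \Gamma^2$ with $a+b=s$. The {\em energy} of $\Gamma$ is $E(\Gamma)=\sum_s r(s)^2$. By (c), the usual Cauchy-Schwarz argument for large Fourier coefficients applies to the level sets of $P$.

\begin{lemma}\label{lem:energy}
The set $\Gamma=\{u:P(u) \ge \delta\}$ has $|\Gamma| \ge \delta N$ and $E(\Gamma) \ge \delta^3|\Gamma|^3/2$.
\end{lemma}

\begin{proof}
By (a), the points outside $\Gamma$ contribute at most $\delta N$ to $\sum_u P(u)^2=2\delta N$. Since $P \le 1$, this gives $|\Gamma| \ge P(\Gamma) \ge \delta N$. By (c) and two applications of Cauchy-Schwarz,
$$
P(\Gamma)^2=\Big(\E_w\sum_{a \in \Gamma}(-1)^{[a,w]}\Big)^2
\le \sum_{a,b \in \Gamma}P(a+b)=\sum_s r(s)P(s) \le \sqrt{E(\Gamma)\cdot 2\delta N}.
$$
Hence $E(\Gamma) \ge P(\Gamma)^4/(2\delta N) \ge P(\Gamma)^3/2 \ge \delta^3|\Gamma|^3/2$.
\end{proof}

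Next is the Balog-Szemer\'edi-Gowers theorem, with the exponents of Schoen~\cite{Schoen}. Passing to a set $\Gamma \cap (\Gamma+s)$ and counting sums of four elements are standard~\cite{Gowers,Schoen,RS}. The shortcut is the weight $1/r(a+b)$. A related use of Jensen's inequality, for entropy, appears in~\cite{GMT}.

\begin{lemma}[Balog-Szemer\'edi-Gowers]\label{lem:bsg}
Let $L>0$, and let $\Gamma \subseteq \F_2^{2n}$ be any nonempty set with $E(\Gamma) \ge 2|\Gamma|^3/L$. Then some $A \subseteq \Gamma$ has $|A| \ge |\Gamma|/L$ and $|A+A| \le L^4|A|$.
\end{lemma}

\begin{proof}
Put $t=|\Gamma|/L$ and $\Gamma_s=\Gamma \cap (\Gamma+s)$, so that $|\Gamma_s|=r(s)$. Let
$$
A_s=\Big\{a \in \Gamma_s:\ \E_{b \in \Gamma_s}\frac{1}{r(a+b)} \le \frac1t\Big\}.
$$
A pair $(a,b) \in \Gamma^2$ lies in $\Gamma_s^2$ for exactly $r(a+b)$ values of $s$. Therefore
$$
\sum_s r(s)\,|\Gamma_s \setminus A_s| \le t\sum_s\sum_{a,b \in \Gamma_s}\frac{1}{r(a+b)}=t|\Gamma|^2.
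$$
Subtracting this from $\sum_s r(s)|\Gamma_s|=E(\Gamma) \ge 2t|\Gamma|^2$ leaves $\sum_s r(s)|A_s| \ge t|\Gamma|^2=t\sum_s r(s)$. So we can fix $s$ such that $A=A_s$ has at least $t$ elements.

Let $a,a' \in A$. The function $(\lambda,\mu) \mapsto 1/(\lambda\mu)$ is convex for $\lambda,\mu>0$, so Jensen's inequality gives $\E_{b \in \Gamma_s}\, r(a+b)\,r(a'+b) \ge t^2$. Thus $a+a'=(a+b)+(a'+b)$ is an ordered sum of four elements of $\Gamma$ in at least $|\Gamma_s|t^2 \ge t^3$ ways. It follows that $|A+A| \le |\Gamma|^4/t^3=L^4t \le L^4|A|$.
\end{proof}

It remains to pass from a subspace to a quadratic. The Cauchy-Schwarz step below is a coordinate-free form of the symmetry argument of~\cite{Sam}.

\begin{lemma}\label{lem:subspace}
Let $\alpha,\beta>0$. If a subspace $V \subseteq \F_2^{2n}$ has $P(V) \ge \alpha|V|$ and $P(V) \ge \beta N$, then $\cor(f)^2 \ge \alpha^2\beta$.
\end{lemma}

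\begin{proof}
Let $\pi(y,\xi)=y$, and choose a subspace $W \subseteq V$ which $\pi$ maps bijectively onto $\pi(V)$. By (a), $|W| \ge P(V) \ge \beta N$. By (c), the mean of $P$ on a subspace is the probability that $[\cdot,w]$ vanishes on it, so $\E_{u \in W}P(u) \ge \E_{u \in V}P(u) \ge \alpha$.

Let $R=\{v \in W: [u,v]=0 \text{ for all } u \in W\}$. Since $P=(-1)^QP$ by (b), part (c) and Cauchy-Schwarz give
\begin{align*}
\alpha^2 \le \left(\E_w\,\E_{u \in W}(-1)^{Q(u)+[u,w]}\right)^2
&\le \E_w\,\E_{u,v \in W}(-1)^{Q(u)+Q(u+v)+[v,w]}\\
&=\E_{v \in W}\,P(v)\,\E_{u \in W}(-1)^{[u,v]}=\frac{P(R)}{|W|}.
\end{align*}
The function $Q$ is linear on $R$, so $U=\{v \in R: Q(v)=0\}$ is a subspace. By (b), $P(U)=P(R) \ge \alpha^2\beta N$. We use the following claim, whose proof is given afterwards.

\begin{claim}\label{clm:integrate}
There is a quadratic $q$ such that $x \mapsto q_y(x)+\ip{x,\xi}$ is constant for each $(y,\xi) \in U$.
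\end{claim}

Let $g=(-1)^{f+q}$. Then $P(y,\xi)=(\E_x\, g(x)g(x+y))^2$ for every $(y,\xi) \in U$. As $\pi$ is injective on $U$, Parseval's identity gives
\[
\alpha^2\beta \le \frac{P(U)}{N} \le \E_y\big(\E_x\, g(x)g(x+y)\big)^2=\sum_\xi \hat g(\xi)^4 \le \max_\xi \hat g(\xi)^2 \le \cor(f)^2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:integrate}]
Let $(y_1,\xi_1),\ldots,(y_k,\xi_k)$ be a basis of $U$. Since $Q$ vanishes on $U$, we have $\ip{y_i,\xi_i}=0$ and $\ip{y_i,\xi_j}=\ip{y_j,\xi_i}$ for $i,j \le k$. Since $\pi$ is injective on $U$, the vectors $y_i$ extend to a basis $y_1,\ldots,y_n$ of $\F_2^n$. For $x=\sum_j x_jy_j$ set
$$
q(x)=\sum_{i \le k}\ \sum_{j>i}\ip{y_j,\xi_i}\,x_ix_j .
$$
For $i \le k$ we get $q_{y_i}(x)=\sum_{j>i}\ip{y_j,\xi_i}x_j+\sum_{j<i}\ip{y_i,\xi_j}x_j=\ip{x,\xi_i}$. The claim extends from the basis to all of $U$, because $q_{y+y'}(x)=q_y(x+y')+q_{y'}(x)$.
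\end{proof}

We now combine the three steps. Since $\delta \le 1/2$, the set $\Gamma$ of Lemma~\ref{lem:energy} satisfies the hypothesis of Lemma~\ref{lem:bsg} with $L=\delta^{-5}$. This gives $A \subseteq \Gamma$ with $|A| \ge \delta^6N$ and $|A+A| \le \delta^{-20}|A|$. By Conjecture~\ref{conj:pfr}, some subspace $V$ of size at most $\delta^{-20C}|A|$ contains at least $\delta^{20C}|A|$ points of $A$. As $P \ge \delta$ on $A$, we have $P(V) \ge \delta^{20C+1}|A|$. Lemma~\ref{lem:subspace} therefore applies with $\alpha=\delta^{40C+1}$ and $\beta=\delta^{20C+7}$, and
$$
\cor(f) \ge \delta^{50C+5} \ge \epsilon^{9(50C+5)}.
$$
This proves Conjecture~\ref{conj:u3} and completes the proof of Theorem~\ref{thm:main}.

\end{document}
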